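\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SLie}{\mathbf{SLie}}
\newcommand{\Fol}{\mathbf{Fol}}
\newcommand{\IF}{\mathbf{IF}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
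\newcommand{\ch}{\mathcal{H}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\aro}{\longrightarrow}
\numberwithin{equation}{section}

\title[Foliations with trivial canonical class]{Foliations with trivial canonical class on rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pereira and dos Santos showed that, outside a few types, the two-dimensional subalgebras of a simple Lie algebra fill an open subset of a space of foliations on the Borel variety $\cb$. We prove a converse in every rank: a foliation on $\cb$ with trivial canonical class, singular in codimension at least three, has a {\it free} tangent sheaf and so comes from a Lie subalgebra. The same holds on any rational homogeneous variety once ``three'' is replaced by an explicit constant, which is at most linear in the Coxeter number for simply laced groups. In small rank no condition on the singularities is needed: for Borel varieties and Grassmannians, the {\it whole} scheme of foliations with trivial canonical class is isomorphic to the scheme of Lie subalgebras. The range of ranks is optimal for Grassmannians, and for Borel varieties of groups of rank at least four not of type $\mathrm A$. As a consequence, the irreducible components in rank two are in bijection with the nilpotent orbits.
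\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a rational homogeneous variety over an algebraically closed field $\Bbbk$ of characteristic zero, and let $\g g=H^0(X,T_X)$. If $\g h\subset\g g$ is a subalgebra whose elements are pointwise independent away from a subset of codimension two, then $\g h\ot\co_X$ is the tangent sheaf of a foliation $\ca(\g h)$. Its canonical class is trivial.

By the work of Cukierman and Pereira \cite{cp} on $\PP^n$, and of Pereira and dos Santos \cite{ps} in general, the small deformations of $\ca(\g h)$ are again of this form when the singular set has codimension at least three. Velazquez \cite{velazquez} makes a related comparison between subalgebras and foliations by means of the Quot scheme. Such ``openness'' results begin with a foliation whose tangent sheaf is already known. They exhibit some irreducible components of a space of foliations and leave open whether there are others. Accordingly, for the Borel variety of a simple group (a few types excepted), \cite[Theorem 6]{ps} bounds the number of components in rank two {\it from below} by the number of nilpotent orbits.

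Our purpose is to go in the opposite direction. We start from an arbitrary foliation with trivial canonical class and wish to
\begin{enumerate}[(i)]
\item deduce that its tangent sheaf is free from the size of the singular set alone;
\item remove even this hypothesis when the rank is small;
\item describe the resulting spaces of foliations completely, as schemes.
\end{enumerate}
Earlier work on foliations of homogeneous varieties other than $\PP^n$ deals with smooth foliations \cite{lp}, with codimension one \cite{bfm,kuster}, and with foliations of minimal degree \cite{bkm}. For foliations with trivial canonical class on general projective manifolds, mainly in codimension one, see \cite{lpt}.

\subsection{Freeness of the tangent sheaf}
In Definition \ref{delta} we attach to $X$ an integer $\delta(X)\ge2$, computed from the root system. It satisfies
\[
\begin{array}{ll}
\delta(X)=2&\text{if $X$ is a Borel variety,}\\[2pt]
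\delta(X)\le 4h-6&\text{if $\g g$ is simple and simply laced, of Coxeter number $h$.}
\end{array}
\]
For instance, $\delta(X)\le4n-6$ for every variety of partial flags in $\Bbbk^n$, although $\dim X$ may be quadratic in $n$.

\begin{THM}\label{A}
Let $\cf$ be a foliation of any rank on $X$ such that $\det T_\cf$ is trivial and
\[\codim\sing(\cf)>\delta(X).\]
Then $T_\cf$ is free, and $\cf=\ca(\g h)$ for a unique subalgebra $\g h\subset\g g$.
\end{THM}

On a Borel variety, the condition on the singular set under which freeness is preserved by deformation therefore already {\it implies} freeness. This depends on the geometry of $X$. On $\PP^4$, the first integrals $Q_1/L^2$ and $Q_2/L^2$, with $L$ a general linear form and $Q_1,Q_2$ general quadrics, define a foliation with trivial canonical class which is singular in codimension three. Its general leaves are quartic del Pezzo surfaces, so no non-zero global vector field is tangent to it.

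Write $\Fol_r(X)$ for the scheme of foliations of rank $r$ on $X$ with trivial canonical class (Section \ref{schemes}), and $\SLie(r,\g g)$ for Richardson's projective scheme of $r$-dimensional subalgebras \cite{richardson}.

\begin{THM}\label{B}
For every $r\ge1$, the open subscheme of $\Fol_r(X)$ defined by $\codim\sing>\delta(X)$ is isomorphic, through $\g h\mapsto\ca(\g h)$, to an open subscheme of $\SLie(r,\g g)$.
\end{THM}

For the Borel variety of a simple group of rank $\ell\ge3$, these open subschemes are non-empty for all $r\le\dim X-2\ell$ (Remark \ref{nonempty}).

\subsection{The space of foliations of small rank}
If $X$ is the Grassmannian $\Gr(m,n)$ with $2\le m\le n-m$, put $\nu(X)=m-1$. If $X$ is the Borel variety of a simple group of rank $\ell\ge2$, let $\nu(X)$ be given by the following table.
{\small\[
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}\hline
\mathrm A_\ell&\mathrm B_2&\mathrm B_3,\mathrm C_3&\mathrm B_\ell,\mathrm C_\ell\ (\ell\ge4)&\mathrm D_\ell&\mathrm E_6&\mathrm E_7&\mathrm E_8&\mathrm F_4&\mathrm G_2\\\hline
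\ell-1&1&3&2\ell-2&2\ell-3&15&26&56&14&2\\\hline
\end{array}
\]}

\begin{THM}\label{C}
Let $X$ be one of these varieties and let $1\le r<\nu(X)$.
\begin{enumerate}[(1)]
\item The rule $\g h\mapsto\ca(\g h)$ is an isomorphism of schemes
\[\SLie(r,\g g)\stackrel\sim\aro\Fol_r(X).\]
In particular, $\Fol_r(X)$ is projective.
\item Every foliation $\cf$ of rank $r$ with $\det T_\cf$ nef is of the form $\ca(\g h)$.
\end{enumerate}
Both assertions fail for $r=\nu(X)$ if $X=\Gr(m,n)$ with $m\ge3$, and if $X$ is the Borel variety of a group of rank at least four not of type $\mathrm A$.
\end{THM}

According to \cite[Theorem 3]{ps}, for a semi-simple $\g g\ne\g{sl}_2$ the irreducible components of $\SLie(2,\g g)$ correspond bijectively to the nilpotent orbits, the zero orbit included. Hence the lower bound recalled above is an equality.

\begin{COR}\label{D}
Let $X$ be the Borel variety of a simple group not of type $\mathrm A_1$, $\mathrm A_2$, $\mathrm A_3$, $\mathrm B_2$ or $\mathrm G_2$, or let $X=\Gr(m,n)$ with $4\le m\le n-m$. Then the irreducible components of $\Fol_2(X)$ are in bijection with the nilpotent orbits of $\g g$. For $\g g=\g{sl}_n$, their number is the number of partitions of $n$.
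\end{COR}

\subsection{Methods and limits}
To prove Theorem \ref{A} we restrict $T_\cf$ to lines; the study of foliations along rational curves is also a theme of \cite{lpt}. Bott's vanishing argument \cite{bott}, which was applied to homogeneous varieties in \cite{lp}, shows that the lines on which $T_\cf$ is not trivial form a set of codimension at least two. A reflexive sheaf with this property is free. To prove Theorem \ref{C} we reduce to foliations invariant under a Borel subgroup, in the manner of Hartshorne's work on the Hilbert scheme \cite{hartshorne}.

The theorems say nothing about $\PP^n$, where $\delta=n+1$. We do not classify the foliations of large rank on a Borel variety which are singular in codimension two. For Borel varieties of type $\mathrm A$, or of rank at most three, we do not decide the case $r=\nu(X)$.

\subsection*{Notations and conventions}
\begin{enumerate}[(1)]
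\item Points are closed. An open subset is {\it big} if its complement has codimension at least two.
\item A foliation $\cf$ is given by a saturated involutive subsheaf $T_\cf\subset T_X$, which is then reflexive. We put $N_\cf=T_X/T_\cf$, and $\sing(\cf)$ is the set where $N_\cf$ is not locally free. It is the zero set of $\det T_\cf\to\wedge^rT_X$, where $r$ is the rank.
\item $G$ is the neutral component of $\mathrm{Aut}(X)$, an adjoint semi-simple group with Lie algebra $\g g$. For the Borel variety of an adjoint group one recovers that group, and for $\Gr(m,n)$ one finds $\mathrm{PGL}_n$ \cite{demazure}.
\item We fix opposite Borel subgroups $B$ and $B^-$ meeting in a torus $T$, with roots $\Phi\supset\Phi^+\supset\Delta$. For $\beta\in\Phi^+$, the vectors $e_\beta$ and $f_\beta$ span $\g g_\beta$ and $\g g_{-\beta}$.
\item For $J\subset\Delta$, we denote by $\Phi_J$ the set of roots in the span of $J$, and by $P_J\supset B$ the corresponding parabolic subgroup. We omit braces, as in $P_\alpha$. The projection of $\cb=G/B$ to $G/P_\alpha$ is a $\PP^1$-bundle $\pi_\alpha$.
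\item We write $X=G/P$ with $P=P_I$ and base point $o$, and put
\[\g n^-=\bigoplus_{\beta\in\Phi^+\setminus\Phi_I}\g g_{-\beta}\ \simeq\ \g g/\g p=T_oX.\]
More generally, $T_{g\cdot o}X=\g g/\Ad(g)\g p$. Recall that a line bundle on $X$ is nef if and only if it has a non-zero section.
\item We use Kleiman's theorem \cite{kleiman} in this form: if a connected group acts transitively on a variety, and $Z,Z'$ are closed subsets with $\dim Z<\codim Z'$, then a general translate of $Z$ misses $Z'$.
\end{enumerate}

\section{Foliations with a small singular set}

\subsection{A criterion of freeness}
A vector bundle on $X$ which is trivial on {\it every} line is trivial \cite[Theorem 3.4]{pan}. We need a version for reflexive sheaves which tolerates exceptional lines. The second half of its proof is the familiar argument with chains of lines.

\begin{lemma}\label{descent}
Let $\ce$ be a reflexive sheaf on $\cb$. Assume that for each $\alpha\in\Delta$ there is a big open subset $Y\subset G/P_\alpha$ such that $\ce$ is locally free on $\pi_\alpha^{-1}(Y)$ and trivial on all fibres above $Y$. Then $\ce$ is free.
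\end{lemma}

\begin{proof}
By cohomology and base change, the restriction of $\ce$ to $\pi_\alpha^{-1}(Y)$ is the pull-back of a vector bundle on $Y$. Let $\ce_\alpha$ be the reflexive extension of this bundle to $G/P_\alpha$. The reflexive sheaves $\ce$ and $\pi_\alpha^*\ce_\alpha$ agree on a big open subset, so
\begin{equation}\label{pullback}
\ce\simeq\pi_\alpha^*\ce_\alpha .
\end{equation}
The set where $\ce$ is not locally free is thus a union of fibres of $\pi_\alpha$, for every $\alpha$. Its inverse image in $G$ is stable under right multiplication by all the $P_\alpha$, which generate $G$. As it is not all of $G$, it is empty.

Choose a reduced expression $s_{\alpha_1}\cdots s_{\alpha_N}$ for the longest element of the Weyl group. Let $u_0:W_0\to\cb$ be the inclusion of the base point, and define inductively
\[W_j=W_{j-1}\times_{G/P_{\alpha_j}}\cb,\]
with second projection $u_j:W_j\to\cb$. By \eqref{pullback}, $u_j^*\ce$ is the pull-back of $u_{j-1}^*\ce$. Hence $u_N^*\ce$ is free. But $u_N$ is the Bott--Samelson morphism, which is proper and birational, so $\ce=u_{N*}u_N^*\ce$ is free.
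\end{proof}

\subsection{Complete subvarieties of the regular locus}
The next lemma is Bott's argument \cite{bott} in Hodge cohomology (cf.\ \cite{fmst}), applied to a subvariety.

\begin{lemma}\label{transverse}
Let $\cf$ be a foliation on $X$ with $\det N_\cf$ ample, and let $Z\subset X$ be a closed irreducible subvariety disjoint from $\sing(\cf)$. Then $T_zZ\cap T_\cf(z)=0$ for general $z\in Z$.
\end{lemma}

\begin{proof}
Let $U=X\setminus\sing(\cf)$. The Lie bracket gives $\det N_\cf|_U$ a partial connection along $T_\cf$. Consequently the class $c=c_1(\det N_\cf)\in H^1(U,\Omega^1_U)$ maps to zero in $H^1(U,T_\cf^\vee)$, and so it comes from $H^1(U,N_\cf^\vee)$.

Let $u:\widetilde Z\to Z\subset U$ be a resolution of singularities and $d=\dim Z$. Then $u^*c^d$ lies in the image of
\[H^d(\widetilde Z,\wedge^du^*N_\cf^\vee)\aro H^d(\widetilde Z,\Omega^d_{\widetilde Z}).\]
By ampleness $u^*c^d\ne0$, so the map $\wedge^du^*N_\cf^\vee\to\Omega^d_{\widetilde Z}$ is not zero. This means that $T_{\widetilde Z}\to u^*N_\cf$ is generically injective.
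\end{proof}

\subsection{The constant $\delta(X)$}
For $J\subset\Delta$, let $\g m_J$ be the smallest $\g p_J$-submodule of $\g g$ containing $\g p$. It is stable under $P_J$, and $\g m_J=\g p\oplus(\g m_J\cap\g n^-)$. Let $\g s_J\subset\g n^-$ be the Lie subalgebra generated by $\g m_J\cap\g n^-$.

\begin{dfn}\label{delta}
The integer $\delta(X)$ is the largest of the numbers
\[1+\dim\g s_\alpha\quad(\alpha\in\Delta\setminus I),\qquad\quad\dim\g s_{\alpha,\gamma}\quad(\alpha\in\Delta\setminus I,\ \gamma\in I).\]
\end{dfn}

Since $f_\alpha\in\g s_\alpha$, we always have $\delta(X)\ge2$.

\begin{prop}
If $X$ is a Borel variety, then $\delta(X)=2$. If $\g g$ is simple and simply laced, with Coxeter number $h$, then $\delta(X)\le4h-6$.
\end{prop}

\begin{proof}
When $I=\varnothing$ we have $\g m_\alpha=\g p_\alpha$ and $\g s_\alpha=\Bbbk f_\alpha$, which gives the first claim.

For the second, let $J$ be $\{\alpha\}$ or $\{\alpha,\gamma\}$, as in the definition. Put $\alpha'=\alpha$ in the first case and $\alpha'=s_\gamma\alpha$ in the second, and let $\chi=\alpha^\vee+\alpha'^\vee$. Then $\langle\alpha,\chi\rangle\ge3$, and $\langle\gamma,\chi\rangle=0$ in the second case.

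We claim that $\langle\beta,\chi\rangle>0$ whenever $f_\beta\in\g m_J\cap\g n^-$. This is clear if $\beta\in\Phi_J$, since the coefficient of $\alpha$ in $\beta$ is then positive. Suppose $\beta\notin\Phi_J$. As $\g p$ is stable under $\g b$, the module $\g m_J$ is obtained from $\g p$ by repeated brackets with the $f_\varepsilon$, $\varepsilon\in J$. Thus
\[\beta=\mu+j\alpha+k\gamma,\qquad j,k\ge0,\]
where $-\mu$ is a weight of $\g p$ and the last term is absent if $J=\{\alpha\}$. Some coefficient of $\mu$ outside $J$ is positive, so $\mu$ is a positive root, and therefore $\mu\in\Phi_I$. Since $\beta\notin\Phi_I$, we get $j\ge1$. In a simply laced system two positive roots have pairing at least $-1$. Hence $\langle\beta,\chi\rangle\ge-2+3>0$, as claimed.

The inequality persists for all $\beta$ with $f_\beta\in\g s_J$, and forces $\langle\beta,\alpha^\vee\rangle>0$ or $\langle\beta,\alpha'^\vee\rangle>0$. Each of these two conditions is met by exactly $2h-3$ roots \cite[VI.1.11, Proposition 32]{bourbaki}. So $1+\dim\g s_\alpha\le2h-2\le4h-6$ and $\dim\g s_{\alpha,\gamma}\le4h-6$.
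\end{proof}

\subsection{Jumping lines}
If $\det T_\cf$ is trivial, then $\det N_\cf=\det T_X$ is ample. Theorem \ref{A} is therefore contained in the following statement.

\begin{thm}[Theorem \ref{A} of the Introduction]\label{free}
Let $\cf$ be a foliation on $X$ such that $\det T_\cf$ is nef, $\det N_\cf$ is ample and $\codim\sing(\cf)>\delta(X)$. Then $T_\cf$ is free, and $\cf=\ca(\g h)$ with $\g h=H^0(X,T_\cf)$.
\end{thm}

\begin{proof}
Write $S=\sing(\cf)$. For $J\subset\Delta$, consider the closed subset
\[
E_J=\left\{g\in G\,:\,g\cdot o\in S\ \text{ or }\ T_\cf(g\cdot o)\cap g_*(\g m_J/\g p)\ne0\right\}
\]
of $G$. Let $Z_J$ be the closure of the orbit $\exp(\g s_J)\cdot o$. It has dimension $\dim\g s_J$.

\smallskip
{\it Step 1: transversality.} For $s\in\exp(\g s_J)$, the tangent space of $gZ_J$ at $gs\cdot o$ is $(gs)_*((\g s_J+\g p)/\g p)$, which contains $(gs)_*(\g m_J/\g p)$. Lemma \ref{transverse} then gives
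\begin{equation}\label{escape}
gZ_J\cap S=\varnothing\quad\Longrightarrow\quad gs\notin E_J\ \text{ for general }s\in\exp(\g s_J).
\end{equation}
By Kleiman's theorem and the definition of $\delta(X)$, it follows that
\begin{equation}\label{proper}
E_\alpha\ne G\quad\text{and}\quad E_{\alpha,\gamma}\ne G\qquad(\alpha\notin I,\ \gamma\in I).
\end{equation}

\smallskip
{\it Step 2: jumping lines lie in $E_\alpha$.} Let $\rho:\cb\to X$ be the projection and fix $\alpha\notin I$. For $y=gP_\alpha\in G/P_\alpha$, the map $\rho$ sends $\pi_\alpha^{-1}(y)$ isomorphically onto the line $C_y=gP_\alpha\cdot o$. Since $\codim S\ge3$, the open subset
\[Y=\{y\in G/P_\alpha\,:\,C_y\cap S=\varnothing\}\]
is big. Let $Y_1\subset Y$ be the closed subset where $T_\cf|_{C_y}$ is not trivial. We claim that
\begin{equation}\label{jump}
gP_\alpha\in Y_1\quad\Longrightarrow\quad g\in E_\alpha.
\end{equation}
Indeed, $\g m_\alpha$ contains $\Ad(p)\g p$ for every $p\in P_\alpha$. So there is a morphism of vector bundles
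\[T_X|_{C_y}\aro(\g g/\Ad(g)\g m_\alpha)\ot\co_{C_y},\]
whose kernel at $g\cdot o$ is $g_*(\g m_\alpha/\g p)$. The subbundle $T_\cf|_{C_y}$ is non-trivial and has non-negative degree, so it has a direct summand $\co(a)$ with $a>0$. This summand maps to zero in the trivial bundle, which proves \eqref{jump}.

\smallskip
{\it Step 3: $Y_1$ has codimension at least two.} By \eqref{proper} and \eqref{jump}, we have $Y_1\ne Y$. Suppose that $Y_1$ has a component of codimension one, and let $D\subset G$ be the closure of its inverse image. Then $D$ is a prime divisor, $DP_\alpha=D$, and $D\subset E_\alpha$.

Let $\gamma\in I$. The group $P_\gamma$ fixes $o$ and preserves $\g m_{\alpha,\gamma}$, so $E_{\alpha,\gamma}P_\gamma=E_{\alpha,\gamma}$. Moreover $E_\alpha\subset E_{\alpha,\gamma}$. The closure of $DP_\gamma$ is thus an irreducible set which contains $D$ and lies in $E_{\alpha,\gamma}\ne G$. It must equal $D$.

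We conclude that $DP'=D$, where $P'=P_{I\cup\{\alpha\}}$. In other words, $D$ is the inverse image of a prime divisor of $G/P'$. For general $g\in D$, the fibre $gP'\cdot o$ of $X\to G/P'$ lies above a general point of this divisor, and therefore
\[\codim(S\cap gP'\cdot o,\ gP'\cdot o)\ \ge\ \codim S-1\ >\ \dim\g s_\alpha.\]
Now $\g m_\alpha\subset\g p'$, so that $\exp(\g s_\alpha)\subset P'$ and $Z_\alpha\subset P'\cdot o$. Kleiman's theorem, applied to the action of $P'$ on $P'\cdot o$, provides $p\in P'$ with $gpZ_\alpha\cap S=\varnothing$. By \eqref{escape}, there is an $s\in P'$ with $gps\notin E_\alpha$. But $gps\in DP'=D\subset E_\alpha$, a contradiction.

\smallskip
{\it Step 4: conclusion.} As $\rho$ is flat, $\ce=\rho^*T_\cf$ is reflexive. It satisfies the hypothesis of Lemma \ref{descent} for $\alpha\notin I$ by Step 3, and for $\alpha\in I$ because $\rho$ then factors through $\pi_\alpha$. Hence $\ce$ is free. By faithful flatness $T_\cf$ is locally free, and $T_\cf=\rho_*\ce$ is free. Its global sections form a subalgebra because $T_\cf$ is involutive.
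\end{proof}

\section{The schemes of foliations and of subalgebras}\label{schemes}

\subsection{Definitions}
We use the description of foliations by twisted forms, as in \cite{cp,ps}. Since $\wedge^rT_X\simeq\Omega_X^{\dim X-r}\ot\det T_X$, it can be phrased with $r$-vector fields. Let
\[\IF_r(X)\subset\PP\,H^0(X,\wedge^rT_X)\]
be the closed subscheme cut out by the Pl\"ucker and Frobenius equations \cite{medeiros}. Its points with values in a local $\Bbbk$-algebra $A$ are the direct summands $A\sigma$ of $H^0(X,\wedge^rT_X)\ot A$ with the following property: on the open subset of $X\ot A$ where $\sigma$ does not vanish, it generates the top exterior power of an involutive subbundle of rank $r$ of the relative tangent bundle.

A point $[\sigma]$ of $\IF_r(X)$ defines a foliation $\cf$, and $\det T_\cf$ is the line bundle of the divisorial part of the zero set $Z(\sigma)$. The scheme $\Fol_r(X)$ is the open subscheme where $\codim Z(\sigma)\ge2$. Its points are the foliations of rank $r$ with trivial canonical class, and for these $Z(\sigma)=\sing(\cf)$. The underlying reduced scheme is denoted $\mathrm{Fol}_r(X,\det T_X)$ in \cite{ps}.

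The scheme $\SLie(r,\g g)$ is the closed subscheme of $\Gr(r,\g g)$ whose $A$-points are the direct summands of rank $r$ of $\g g\ot A$ which are closed under the bracket. For a subalgebra $\g h$, let $\sigma_{\g h}\in H^0(X,\wedge^rT_X)$ be the exterior product of a basis, and put
\[Z(\g h)=Z(\sigma_{\g h})=\{g\cdot o\,:\,\g h\cap\Ad(g)\g p\ne0\}.\]
The condition $\codim Z(\g h)\ge3$ defines an open subscheme $\SLie(r,\g g)^\circ$, on which $\g h\mapsto[\sigma_{\g h}]$ is a $G$-equivariant morphism
\[\psi:\SLie(r,\g g)^\circ\aro\Fol_r(X).\]
The point $\psi(\g h)$ is the foliation $\ca(\g h)$.

\subsection{Infinitesimal ``openness''}
The following proposition is a scheme-theoretic form of the openness results of \cite{cp,ps} for free tangent sheaves; compare also \cite{velazquez}.

\begin{prop}\label{open}
The morphism $\psi$ is an open immersion.
\end{prop}

\begin{proof}
Let $\g h$ be a point of $\SLie(r,\g g)^\circ$ and $U=X\setminus Z(\g h)$. Removing a subset of codimension at least three from a smooth variety changes neither $H^0$ nor $H^1$ of a vector bundle. Hence
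\[H^0(U,\co_U)=\Bbbk,\qquad H^1(U,\co_U)=0,\qquad H^0(U,T_U)=\g g.\]
In particular, $\g h$ is the space of sections of the subbundle of $T_U$ defined by $\sigma_{\g h}$, so $\psi$ is injective on points.

Let $A$ be a local Artin $\Bbbk$-algebra with residue field $\Bbbk$, and let $A\sigma$ be an $A$-point of $\Fol_r(X)$ lifting $\psi(\g h)$. It defines an involutive subbundle $E\subset T_U\ot A$ which reduces to $\g h\ot\co_U$. The kernel of $E\to\g h\ot\co_U$ is an iterated extension of copies of $\co_U$, so its $H^1$ vanishes. A basis of $\g h$ therefore lifts to sections of $E$, and these trivialise $E$.

It follows that $\g h_A=H^0(U,E)$ is a free submodule of $\g g\ot A$ reducing to $\g h$. It is thus a direct summand, and it is closed under the bracket. The exterior product of a basis of $\g h_A$ differs from $\sigma$ by a unit of $H^0(U,\co_U)\ot A=A$, so $\psi(\g h_A)=A\sigma$. Any other lift of $\g h$ with this image consists of sections of $E$, and hence equals $\g h_A$.

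So $\psi$ induces isomorphisms of complete local rings. Being \'etale and injective, it is an open immersion.
\end{proof}

\begin{cor}[Theorem \ref{B} of the Introduction]
The morphism $\psi$ identifies the open subscheme of $\SLie(r,\g g)$ where $\codim Z(\g h)>\delta(X)$ with the open subscheme of $\Fol_r(X)$ where $\codim\sing(\cf)>\delta(X)$.
\end{cor}

\begin{proof}
The first subscheme is the inverse image of the second, and it surjects onto the second by Theorem \ref{free}.
\end{proof}

\section{The space of foliations of small rank}

\subsection{Reduction to invariant foliations}
The group $N^-=\exp\g n^-$ acts simply transitively on an open neighbourhood of $o$. Let $[\sigma]\in\IF_r(X)$ be fixed by $B^-$. Then $\sigma$ is invariant under $N^-$, so $\sigma(o)\ne0$, and $\sigma(o)$ spans $\wedge^r\g a$ for a subspace $\g a\subset\g n^-\simeq T_oX$ stable under $B^-\cap P$. We call $\g a$ the {\it symbol} of $\sigma$. On $N^-$, the foliation defined by $\sigma$ is the left invariant distribution with value $\g a$ at the origin. Since it is involutive, {\it $\g a$ is a subalgebra}.

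If $\g a$ is an ideal of $\g n^-$, then $\sigma_{\g a}$ is also $N^-$-invariant. It is proportional to $\sigma$ at $o$, and hence everywhere:
\begin{equation}\label{ideal}
\g a\text{ is an ideal of }\g n^-\quad\Longrightarrow\quad[\sigma]=[\sigma_{\g a}].
\end{equation}

\begin{prop}\label{criterion}
Let $r\ge1$ and assume that
\begin{enumerate}
\item[{\bf H1.}] every $B^-$-stable subalgebra $\g a\subset\g g$ of dimension $r$ satisfies $\codim Z(\g a)\ge3$;
\item[{\bf H2.}] the symbol of every $B^-$-fixed point of $\IF_r(X)$ is an ideal of $\g n^-$.
\end{enumerate}
Then $\Fol_r(X)=\IF_r(X)$, and assertions (1) and (2) of Theorem \ref{C} hold.
\end{prop}

\begin{proof}
The complement of $\SLie(r,\g g)^\circ$ is a projective $G$-stable set. By {\bf H1} it has no $B^-$-fixed point, so by Borel's fixed point theorem it is empty. The source of $\psi$ is then projective, and by Proposition \ref{open} its image is open and closed in $\IF_r(X)$.

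The complement of this image is again projective and $G$-stable. By {\bf H2} and \eqref{ideal} it has no $B^-$-fixed point, so it too is empty. This proves (1).

If $\det T_\cf$ is nef, a non-zero section of it gives a point $[\sigma]$ of $\IF_r(X)$ defining $\cf$. As $[\sigma]=\psi(\g h)$ for some $\g h$, we obtain (2).
\end{proof}

\subsection{Borel varieties}\label{borel}
Here $X=\cb$ and $\g g$ is simple of rank $\ell\ge2$. We write $\beta\le\beta'$ when $\beta'-\beta$ is a sum of simple roots. The $B^-$-stable subspaces of $\g n^-$ are the spaces
\[\g a_R=\bigoplus_{\beta\in R}\g g_{-\beta},\]
where $R\subset\Phi^+$ is an upper set for this order.

The set $Z(\g a_R)$ is a union of cells $B^-w\cdot o$, and the codimension of such a cell is the length of $w$. The point $w\cdot o$ lies in $Z(\g a_R)$ if and only if $w^{-1}\beta<0$ for some $\beta\in R$. For $w=s_\alpha$ the only positive root with $w^{-1}\beta<0$ is $\alpha$, and for $w=s_\alpha s_\gamma$ they are $\alpha$ and $s_\alpha\gamma$. Let us call a root {\it low} if it is simple, or equal to $s_\alpha\gamma$ with $\alpha,\gamma$ adjacent simple roots. We have shown:
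\begin{equation}\label{cells}
\begin{aligned}
\codim Z(\g a_R)\ge2&\iff R\text{ contains no simple root,}\\
\codim Z(\g a_R)\ge3&\iff R\text{ contains no low root.}
\end{aligned}
\end{equation}

\begin{lemma}\label{count}
The least cardinality of an upper set containing a low root is $\nu(\cb)$.
\end{lemma}

\begin{proof}
Since $\alpha\le s_\alpha\gamma$ for adjacent $\alpha,\gamma$, we must minimise the number of roots $\beta\ge s_\alpha\gamma$. We use the tables and the numbering of \cite{bourbaki}.

For a simple edge, $s_\alpha\gamma=\alpha+\gamma$. If erasing the edge leaves two diagrams with root systems $\Phi_1$ and $\Phi_2$, the number in question is $\#\Phi^+-\#\Phi_1^+-\#\Phi_2^+$. For the edge joining $\alpha_i$ to $\alpha_{i+1}$ in the classical types, this is
\[
\begin{array}{lll}
\mathrm A_\ell:&i(\ell-i),&1\le i\le\ell-1;\\
\mathrm B_\ell,\mathrm C_\ell:&i(4\ell-3i-1)/2,&1\le i\le\ell-2;\\
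\mathrm D_\ell:&i(4\ell-3i-3)/2,&1\le i\le\ell-3.
\end{array}
\]
These concave functions of $i$ have their minima at $i=1$, namely $\ell-1$, $2\ell-2$ and $2\ell-3$. The two remaining edges of $\mathrm D_\ell$ give $\binom\ell2-1\ge2\ell-3$. The values for $\mathrm E_6$ are $15,20,23$; for $\mathrm E_7$ they are $26,32,40,41,45,47$; for $\mathrm E_8$ they are $56,77,81,91,94,96,100$. Both simple edges of $\mathrm F_4$ give $14$.

For a multiple edge, the larger of the two roots $s_\alpha\gamma$ and $s_\gamma\alpha$ gives the smaller number. This is $\binom\ell2$ for $\mathrm B_\ell$ and $\mathrm C_\ell$, $14$ for $\mathrm F_4$, and $2$ for $\mathrm G_2$. Taking minima yields the table in the Introduction.
\end{proof}

\begin{lemma}\label{H1}
Condition {\bf H1} holds on $\cb$ for $r<\nu(\cb)$.
\end{lemma}

\begin{proof}
Let $\g a$ be $B^-$-stable of dimension $r$, and write $\g a\cap\g n^-=\g a_R$. By Lemma \ref{count}, $R$ contains no low root. In view of \eqref{cells}, it is enough to see that $\g a\subset\g n^-$.

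If not, $\g a$ contains a non-zero element of $\mathrm{Lie}\,T$ or some $e_\beta$. In the second case it contains $[f_\beta,e_\beta]$, so in both cases it contains a non-zero $t\in\mathrm{Lie}\,T$. Choose $\alpha\in\Delta$ with $\alpha(t)\ne0$. Then $[f_\alpha,t]=\alpha(t)f_\alpha$ lies in $\g a$, so $\alpha\in R$, a contradiction.
\end{proof}

\begin{lemma}\label{H2}
Condition {\bf H2} holds on $\cb$ for every $r$.
\end{lemma}

\begin{proof}
Let $[\sigma]$ be a fixed point, with symbol $\g a$ and foliation $\cf$. Since the $f_\alpha$ with $\alpha\in\Delta$ generate $\g n^-$, we need to prove that $[f_\alpha,\g a]\subset\g a$. If $f_\alpha\in\g a$, this holds because $\g a$ is a subalgebra. So assume that $f_\alpha\notin\g a$.

The image of $\sing(\cf)$ in $G/P_\alpha$ is a proper closed $B^-$-stable subset, and therefore misses the open orbit of $B^-$. Hence the line $C=P_\alpha\cdot o$ does not meet $\sing(\cf)$. The morphism
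\[\mathrm D\pi_\alpha:T_\cf|_C\aro(\g g/\g p_\alpha)\ot\co_C\]
is injective at $o$, and its source has non-negative degree because $\det T_\cf$ has a non-zero section. A vector bundle of non-negative degree on $\PP^1$ which injects into a trivial bundle is a constant subbundle of it. Evaluating at the points $u\cdot o$ with $u\in\exp(\Bbbk f_\alpha)$, we find that $\Ad(u)\g a+\g p_\alpha$ does not depend on $u$. Thus
\[[f_\alpha,\g a]\subset\g a+\g p_\alpha.\]
The left hand side is a sum of spaces $\g g_{-\beta}$ with $\beta$ positive and not simple, and none of these lies in $\g p_\alpha$. As $\g a$ is $T$-stable, they lie in $\g a$.
\end{proof}

With Proposition \ref{criterion}, these lemmas prove assertions (1) and (2) of Theorem \ref{C} for Borel varieties.

\begin{rmk}\label{nonempty}
Let $\ell\ge3$. At most $2\ell$ positive roots involve fewer than three simple roots. The others form an upper set without low roots, which has upper subsets of every smaller cardinality. By \eqref{cells}, $\SLie(r,\g g)^\circ\ne\varnothing$ for all $1\le r\le\dim\cb-2\ell$.

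We also see that {\it all} subalgebras of dimension $r<\nu(\cb)$ are singular in codimension at least three, and that this fails for $r=\nu(\cb)$. This is a sharp answer, for Borel varieties and codimension three, to \cite[Question 5]{ps}.
\end{rmk}

\subsection{Grassmannians}
Let $X=\Gr(m,n)$ with $m\le n-m$, and let $r\le m-2$. Condition {\bf H2} holds since $\g n^-$ is abelian.

A highest root vector of $\g{sl}_n$ is a nilpotent endomorphism $v\ot\lambda$ of rank one. The corresponding vector field vanishes on
\[\{W\,:\,v\in W\}\cup\{W\,:\,W\subset\mathrm{Ker}\,\lambda\},\]
which has codimension $m$. The closure of every $G$-orbit in $\PP(\g g)$ contains such a vector. By semi-continuity, each non-zero vector field on $X$ vanishes in codimension at least $m$. For a subalgebra $\g h$ of dimension $r$, the set $Z(\g h)$ is the union of the zero sets of the elements of $\PP(\g h)$, so
\[\codim Z(\g h)\ge m-(r-1)\ge3.\]
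This gives {\bf H1}, and with it assertions (1) and (2) of Theorem \ref{C} for Grassmannians.

\section{Foliations which do not come from subalgebras}

It remains to prove the last sentence of Theorem \ref{C}. In each case we construct a foliation of rank $\nu(X)$ with trivial canonical class whose tangent sheaf is not free.

\subsection{Grassmannians}
We cut down the foliation given by a linear projection (for the latter, see \cite[4.3]{ad}).

\begin{ex}\label{grass}
Let $V=\Bbbk^n$ and $X=\Gr(m,V)$, with $3\le m\le n-m$ and tautological subbundle $\mathcal U$. Fix a non-zero $v\in V$ and a general $\varphi\in\wedge^{m-1}(V/\Bbbk v)^\vee$.

The open subset $X_0=\{W:v\notin W\}$ has a complement of codimension $n-m$. The fibre through $W$ of the projection $X_0\to\Gr(m,V/\Bbbk v)$ is an affine space under $W^\vee$, so the relative tangent bundle is $\mathcal U^\vee$. The exterior product with $\varphi$ is a morphism
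\[\mathcal U^\vee\aro\det\mathcal U^\vee.\]
On $X_0$ it is surjective away from a subset of codimension at least $m$, because $\wedge^{m-1}(V/\Bbbk v)^\vee$ generates the rank $m$ bundle $\wedge^{m-1}\mathcal U^\vee$ there. Its kernel has trivial determinant. It is involutive, since in each affine fibre it is a field of parallel hyperplanes. We obtain a foliation $\cf$ of rank $m-1$ on $X$ with trivial canonical class and $\codim\sing(\cf)\ge m$.

Its space of tangent vector fields is $\{\lambda\in V^\vee:\lambda\wedge\varphi=0\}$. This has dimension $m-1$ only if $\varphi$ is decomposable, which is not the case as $2\le m-1\le n-3$. So $T_\cf$ is not free.
\end{ex}

Taking $n=2m$, we see that on $\Gr(m,2m)$ the constant in Theorem \ref{A} cannot be lowered below $m=h/2$. Linear growth in the Coxeter number is therefore unavoidable.

\subsection{Borel varieties}

\begin{prop}
Let $\g g$ be simple, of rank at least four and not of type $\mathrm A$, and let $\nu=\nu(\cb)$. Then $\cb$ carries a foliation of rank $\nu$ with trivial canonical class whose tangent sheaf is not free.
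\end{prop}

\begin{proof}
Let $\alpha$ be $\alpha_7$ in type $\mathrm E_7$, $\alpha_8$ in type $\mathrm E_8$, and $\alpha_1$ otherwise. The set $R$ of positive roots involving $\alpha$ has $\nu+1$ elements, and $\g a=\g a_R$ is the nilradical of a maximal parabolic subalgebra $\g q=\g l\oplus\g a$ containing $\mathrm{Lie}\,B^-$. Let $\ch$ be the foliation defined by $\sigma_{\g a}$. For $\gamma\in\Delta$ put $C_\gamma=P_\gamma\cdot o$, and let $L$ be the line bundle of degree one on $C_\alpha$ and zero on the other $C_\gamma$.

\smallskip
{\it Step 1: $\det T_\ch=L^{\ot2}$.} As in Lemma \ref{H2}, $C_\gamma$ misses $\sing(\ch)$. The image of $T_\ch|_{C_\gamma}$ in $(\g g/\g p_\gamma)\ot\co$ contains the constant subbundle spanned by $\g a$ and has the same rank, so the two are equal. The kernel is zero for $\gamma\ne\alpha$, and is $T_{C_\alpha}\simeq\co(2)$ for $\gamma=\alpha$. This gives the degrees of $\det T_\ch$.

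\smallskip
{\it Step 2: the foliation.} By Step 1, $\ch$ is given by a section $\tau$ of $\wedge^{\nu+1}T_\cb\ot L^{\ot-2}$. For $a,b\in H^0(\cb,L)$, contract $\tau$ with $a\,\mathrm db-b\,\mathrm da$ to get $\sigma_{a,b}\in H^0(\cb,\wedge^\nu T_\cb)$. When it is non-zero, $\sigma_{a,b}$ defines the subfoliation of $\ch$ with first integral $b/a$.

Let $a_0$ be a lowest weight vector and $b_0=e_\alpha a_0$. They span a $B^-$-stable plane. On $N^-$ the function $b_0/a_0$ is, by its weight, a non-zero multiple of the coordinate dual to $f_\alpha$. So $[\sigma_{a_0,b_0}]$ is a fixed point with symbol $\g a_{R\setminus\{\alpha\}}$. By \eqref{ideal} and \eqref{cells}, it does not vanish on a divisor. The same is then true of $\sigma_{a,b}$ for general $(a,b)$, so the foliation $\cf_{a,b}$ which it defines has trivial canonical class.

\smallskip
{\it Step 3: the space $\g k=H^0(\cb,T_\ch)$ lies in $\g a\oplus\g z$, where $\g z$ is the one-dimensional centre of $\g l$.} The space $\g k$ is $\g q$-stable, and evaluation at $o$ shows that $\g k\subset\g a+\g b$. So $\g k\cap\g l$ is an ideal of $\g l$ contained in $\g b$, and hence lies in $\g z$. Suppose that $\g k$ contains some $e_\beta$. Successive brackets with the $f_\gamma$ show that it contains $e_\varepsilon$ for a simple root $\varepsilon$, and necessarily $\varepsilon=\alpha$. Then $[f_\alpha,e_\alpha]\in\g k\cap\g l$, although this element is not central in $\g l$. This contradiction proves the claim.

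\smallskip
{\it Step 4: non-freeness.} Suppose that $\cf_{a,b}=\ca(\g h)$. Then $\g h\subset\g k$, so by Step 3 the space $\g h\cap\g a$ has codimension at most two in $\g a$. Each $\xi\in\g h\cap\g a$ satisfies $a\cdot\xi b=b\cdot\xi a$. The divisors of $a$ and $b$ are distinct, and they are prime because $L$ is not a product of two non-trivial nef line bundles. Hence $\xi a\in\Bbbk a$, and $\xi a=0$ since $\xi$ is nilpotent. Thus $\dim(\g a\cdot a)\le2$.

On the other hand, let $a_1$ be a highest weight vector of $H^0(\cb,L)$. Its weight is the fundamental weight of $\alpha^*=-w_0\alpha$, where $w_0$ is the longest element of the Weyl group. The vectors $f_\beta a_1$, for $\beta\in R$ involving $\alpha^*$, are non-zero and have distinct weights. There are eight of them in type $\mathrm E_6$, and $\nu+1$ in the other types, where $\alpha^*=\alpha$. So $\dim(\g a\cdot a)>2$ for $a=a_1$, and hence for general $a$. For general $(a,b)$, the tangent sheaf of $\cf_{a,b}$ is therefore not free.
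\end{proof}

By Theorem \ref{A}, these foliations are singular in codimension two, so the hypothesis of that theorem cannot be dropped. For other homogeneous varieties the best constant remains to be found.

\begin{question}
Can $\delta(X)$ be replaced in Theorem \ref{A} by the largest anticanonical degree of a line $P_\alpha\cdot o$ in $X$? For Borel varieties the two numbers agree.
\end{question}

\end{document}
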